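\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}

\title{Paley $4$-graphs, neighbourhoods, and a short proof of an exact extremal result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gunderson and Semeraro that, for each prime power $q\equiv 3 \pmod 4$, there is a $\PGL(2,q)$-invariant $3$-$(q+1,4,\frac{q+1}{4})$ design in which any five vertices span $0$ or $2$ hyperedges. A comparison of three signs shows that the neighbourhoods of the four triples in a hyperedge partition the vertex set. This one observation gives both the five-vertex property and the parameters of the design, with no character sums, conference matrices or switching.
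\end{abstract}

\section{Introduction}\label{sec:intro}

Given an $r$-uniform hypergraph $\mathcal{F}$, the \emph{Tur\'an number} $\ex(n,\mathcal{F})$ is the largest size of an $\mathcal{F}$-free $r$-uniform hypergraph on $n$ vertices. Exact values are rare when $r\geq 3$; see the survey of Keevash \cite{K11}. A basic case is that in which $\mathcal{F}$ has $r+1$ vertices and three hyperedges. In connection with it, Frankl and F\"uredi \cite{FF84} classified the $3$-uniform hypergraphs in which any four vertices span $0$ or $2$ hyperedges, and they asked how large the analogous $r$-uniform hypergraphs can be.

Gunderson and Semeraro \cite{GS17} answered this question for $r=4$ and infinitely many $n$. Two terms are needed to state their result. A \emph{$3$-$(n,4,\lambda)$ design} is a $4$-uniform hypergraph on $n$ vertices in which each triple of vertices lies in exactly $\lambda$ hyperedges. A hypergraph is \emph{$3$-transitive} if any ordered triple of distinct vertices can be carried to any other by an automorphism.

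\begin{theorem}[{\cite[Theorem 1]{GS17}}]\label{thm:main}
Let $q\equiv 3\pmod 4$ be a prime power. There is a $3$-$(q+1,4,\frac{q+1}{4})$ design $\calH_q$ such that:
\begin{itemize}
\item[(a)] every set of five vertices spans either $0$ or $2$ hyperedges;
\item[(b)] the number of hyperedges is $\frac{q+1}{16}\binom{q+1}{3}$; and
\item[(c)] $\calH_q$ is $3$-transitive, and its automorphism group contains a copy of $\PGL(2,q)$.
\end{itemize}
\end{theorem}

Together with an upper bound obtained by the method of de Caen \cite{dC83}, this determines a family of Tur\'an numbers.

\begin{corollary}[{\cite[Corollary 2]{GS17}}]\label{cor:turan}
If $q\equiv 3\pmod 4$ is a prime power, then
\[
\ex(q+1,\{1234,1235,1245\})=\frac{q+1}{16}\binom{q+1}{3}.
\]
\end{corollary}

The proofs of Theorem \ref{thm:main} known to us have two separate parts. The first establishes (a). In \cite{GS17} this is done by a case analysis in coordinates, and again by identifying $\calH_q$ with a hypergraph that Baber's construction produces from a tournament. A later treatment \cite{GS22} uses switching classes of tournaments. The second part counts the hyperedges. In \cite{GS17} the count rests on the character sum
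\begin{equation}\label{eq:sum}
\sum_{x\in\F_q}\chi(x)\chi(x+y)=-1\qquad (y\neq 0),
\end{equation}
where $\chi$ is the quadratic character and $\chi(0)=0$. Belkouche, Boussa\"iri, Lakhlifi and Zaidi \cite{BBLZ18,BBLZ20}, and later Greaves and Suda \cite{GrS24}, count by means of principal minors and characteristic polynomials. Their arguments apply to every skew-conference matrix. To recover $\calH_q$ from them one needs the orthogonality of the rows of Paley's matrix, which is again \eqref{eq:sum}.

The point of this note is that the second part can be dropped altogether. Call $N(T)=\{x \mid T\cup\{x\}\text{ is a hyperedge}\}$ the \emph{neighbourhood} of a triple $T$. We show that
\begin{center}
\emph{the neighbourhoods of the four triples in any hyperedge partition the vertex set.}
\end{center}
This is a restatement of (a). By symmetry the four parts have the same size, so each has $(q+1)/4$ elements, and the whole theorem follows. The partition itself is found by placing a vertex of the hyperedge at infinity and comparing three signs.

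The ingredients have clear precedents. The hypergraph, and the use of determinants to prove its invariance, come from \cite{GS17}; we only write the definition in a more convenient form. The comparison of signs is a coordinate version of the fact behind Baber's construction (see Section \ref{sec:tourn}). Counting the neighbourhoods around a hyperedge is the idea of the usual proof of Mantel's theorem and of de Caen's bound, and \cite[Proposition 14]{GS17} notes that this count is exact when (a) holds. In that paper it serves to prove the upper bound. Our contribution is to apply it to the construction itself, where it replaces the number theory.

Section \ref{sec:paley} contains the entire proof of Theorem \ref{thm:main}. In Section \ref{sec:ub} we deduce Corollary \ref{cor:turan}, in Section \ref{sec:tourn} we compare the proof with the approach through tournaments, and in Section \ref{sec:open} we mention two questions.

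\section{Paley hypergraphs}\label{sec:paley}

Fix a prime power $q\equiv 3\pmod 4$. For non-zero $x\in\F_q$, put $\chi(x)=1$ if $x$ is a square and $\chi(x)=-1$ if not. The only properties of $\chi$ that we use are
\[
\chi(xy)=\chi(x)\chi(y)\qquad\text{and}\qquad\chi(-1)=-1.
\]
The vertex set is the projective line $\F_q\cup\{\infty\}$. A point $x\in\F_q$ is represented by the vector $(x,1)$ and $\infty$ by $(1,0)$, or by any non-zero multiples of these. Invertible $2\times 2$ matrices act on the vectors, and this gives the standard faithful, $3$-transitive action of $\PGL(2,q)$ on the points \cite[p.~245]{DM96}. Write $[ab]=a_1b_2-a_2b_1$ for the determinant of vectors representing two distinct points $a$ and $b$. It is non-zero, and $[ba]=-[ab]$.

\begin{definition}\label{def:H}
Four distinct points $a,b,c,d$ form a hyperedge of $\calH_q$ when
\begin{equation}\label{eq:def}
\chi\bigl([ab][cd]\bigr)=\chi\bigl([bc][ad]\bigr)=\chi\bigl([ca][bd]\bigr).
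\end{equation}
\end{definition}

\begin{lemma}\label{lem:inv}
Condition \eqref{eq:def} depends only on the set of points $\{a,b,c,d\}$, and it is preserved by $\PGL(2,q)$.
\end{lemma}

\begin{proof}
Rescaling one vector, or applying an invertible matrix to all four, multiplies the three products in \eqref{eq:def} by a common non-zero factor. Cycling $a,b,c$ permutes the products, while exchanging $c$ and $d$ permutes them and negates all three. These two permutations generate the symmetric group on $\{a,b,c,d\}$.
\end{proof}

With the representatives $(x,1)$ and $(1,0)$ we have $[xy]=x-y$ and $[x\infty]=-1$. Hence, for distinct $a,b,c\in\F_q$,
\begin{equation}\label{eq:infty}
\{a,b,c,\infty\}\in\calH_q\iff \chi(a-b)=\chi(b-c)=\chi(c-a).
\end{equation}

\begin{lemma}\label{lem:part}
If $E$ is a hyperedge of $\calH_q$, then each vertex $x$ lies in $N(T)$ for exactly one triple $T\subset E$.
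\end{lemma}

\begin{proof}
If $x\in E$, the triple is $E\setminus\{x\}$, since the other three contain $x$. Suppose that $x\notin E$. By Lemma \ref{lem:inv} we may take $E=\{a,b,c,\infty\}$. Exchanging $a$ and $b$ if necessary, we may also assume that the common value in \eqref{eq:infty} is $1$. Put
\[
\alpha=\chi(a-x),\qquad \beta=\chi(b-x),\qquad \gamma=\chi(c-x).
\]
Then \eqref{eq:infty} gives the first three of the following equivalences, and \eqref{eq:def} gives the last:
\begin{align*}
\{a,b,x,\infty\}\in\calH_q&\iff(\alpha,\beta)=(-1,1),\\
\{b,c,x,\infty\}\in\calH_q&\iff(\beta,\gamma)=(-1,1),\\
\{c,a,x,\infty\}\in\calH_q&\iff(\gamma,\alpha)=(-1,1),\\
\{a,b,c,x\}\in\calH_q&\iff\alpha=\beta=\gamma.
\end{align*}
Three signs read around a circle are either all equal or step from $-1$ to $1$ exactly once. So exactly one of the four conditions holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
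Part (c) follows from Lemma \ref{lem:inv}. For (a), a set of five vertices containing a hyperedge $E$ has the form $E\cup\{x\}$, and by Lemma \ref{lem:part} it contains exactly one other hyperedge.

Next, $\calH_q$ has at least one hyperedge. Indeed, if $p$ is the characteristic of $\F_q$, then the sequence $1,2,\dots,p-1$ starts with a square and ends with the non-square $-1$. Its first non-square $t$ satisfies $\chi(t-1)=\chi(1-0)=\chi(0-t)=1$, so $\{t,1,0,\infty\}\in\calH_q$ by \eqref{eq:infty}.

By (c), all neighbourhoods of triples have the same size $\lambda$. By Lemma \ref{lem:part}, four of them partition the $q+1$ vertices. Thus $\lambda=(q+1)/4$, and $\calH_q$ is a design with the stated parameters. Each hyperedge contains four triples, so there are $\frac{\lambda}{4}\binom{q+1}{3}=\frac{q+1}{16}\binom{q+1}{3}$ hyperedges, which is (b).
\end{proof}

We note that $\calH_q$ is exactly the Paley $4$-graph of \cite{GS17}. There, a hyperedge is required to satisfy $\chi([ab][bc][cd][da])=-1$ in every ordering of its points. As $[da]=-[ad]$, this equation is the first equality in \eqref{eq:def}, and cycling $a,b,c$ turns it into the second. Conversely, by Lemma \ref{lem:inv}, condition \eqref{eq:def} holds in every ordering once it holds in one.

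\section{Extremal bounds}\label{sec:ub}

The upper bound needed for Corollary \ref{cor:turan} is the case $r=4$ of \cite[Proposition 14]{GS17}, which follows de Caen \cite{dC83}. It is not used in Theorem \ref{thm:main}. We include its proof, phrased in terms of neighbourhoods, to keep the corollary self-contained.

\begin{proposition}\label{prop:ub}
A $4$-uniform hypergraph on $n\geq 4$ vertices in which no five vertices span three or more hyperedges has at most $\frac{n}{16}\binom n3$ hyperedges.
\end{proposition}

\begin{proof}
Let $m$ be the number of hyperedges. The hypothesis says that the neighbourhoods of the four triples in any hyperedge $E$ are pairwise disjoint. Since $\sum_T|N(T)|=4m$, the Cauchy--Schwarz inequality gives
\[
mn\ \geq\ \sum_E\sum_{T\subset E}|N(T)|\ =\ \sum_T|N(T)|^2\ \geq\ (4m)^2\Big/\binom n3 ,
\]
where $T$ ranges over triples. Rearranging gives the bound.
\end{proof}

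Any three hyperedges on five vertices form a copy of $\{1234,1235,1245\}$. Corollary \ref{cor:turan} therefore follows from Proposition \ref{prop:ub} and parts (a) and (b) of Theorem \ref{thm:main}.

\section{Tournaments}\label{sec:tourn}

A \emph{diamond} is a tournament on four vertices consisting of a cyclic triangle and a vertex that dominates it or is dominated by it. Baber's construction, described in \cite{GS17}, takes the diamonds of a tournament as hyperedges. It works because a tournament on five vertices contains $0$ or $2$ diamonds. The four equivalences in Lemma \ref{lem:part} amount to this fact when one vertex of the given diamond is dominated by all other vertices. In the tournament approach one reaches that position by switching. Here the group $\PGL(2,q)$, which is needed for (c) in any case, does the same job.

The arithmetic input of the earlier proofs now appears as a consequence. In the Paley tournament on $\F_q$, with $x\to y$ when $\chi(y-x)=1$, condition \eqref{eq:infty} says that $a,b,c$ form a cyclic triangle. So Theorem \ref{thm:main} shows that each arc lies in exactly $(q+1)/4$ cyclic triangles. As all out-degrees equal $(q-1)/2$, any two vertices have $(q-3)/4$ common out-neighbours. This is the double regularity of the Paley tournament, the combinatorial form of \eqref{eq:sum}.

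\section{Open questions}\label{sec:open}

Gunderson and Semeraro \cite{GS17} asked for which $n\equiv 0\pmod 4$ there is a $3$-$(n,4,n/4)$ design with property (a). One exists whenever there is a skew-conference matrix of order $n$ \cite{BBLZ18,GrS24}. Our proof relies on $3$-transitivity and does not recover this more general construction. It does show that $\lambda$ need not be prescribed in their question: in any non-empty $3$-$(n,4,\lambda)$ design with property (a), four neighbourhoods partition the vertex set, so $\lambda=n/4$.

In particular, every non-empty $3$-transitive $4$-uniform hypergraph with property (a) attains the bound of Proposition \ref{prop:ub}. We do not know the answer to the following question; a different uniqueness statement for $\calH_q$, with $q$ prime, is proved in \cite{GS22}.

\begin{question}
For $q\equiv 3\pmod 4$, is $\calH_q$ the only non-empty $\PGL(2,q)$-invariant $4$-uniform hypergraph on the projective line with property (a)?
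\end{question}

\end{document}
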